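# The Halfin–Whitt steady state for arbitrary service times, with and without abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scaled stationary number in system and virtual waiting time of the GI/GI/n and GI/GI/n+GI queues converge in the Halfin–Whitt regime for every positive service time with finite mean. Without abandonment, the limiting queue length is the value of an explicit optimal stopping problem. This formula settles two open questions about its tail. With abandonment, the limit is the unique stationary solution of a nonlinear convolution equation.

## 1. Introduction

Halfin and Whitt [7] found the limit of the scaled stationary distribution of the GI/M/n queue and asked about general service times. Finite-horizon limits are known in great generality [8, 12, 13]. The best steady-state results we know of are the following.

**Without abandonment.** Convergence holds for deterministic service times [9] and for lattice service times with finite support [5]. Aghajani and Ramanan [1] proved it for service laws with $3+\varepsilon$ moments, a bounded $C^1$ hazard rate and further smoothness. Otherwise only tightness is known, under $2+\varepsilon$ moments (Gamarnik and Goldberg [4], who conjectured convergence) or $1+\varepsilon$ moments (Goldberg and Li [6]). Under a finite mean alone, [6] leaves even tightness open.

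**With abandonment.** Convergence is known for M/M/n+GI [16]. It is also known for phase-type service and exponential patience (Dai, Dieker and Gao [3]; see [2] for rates). General service laws have been studied in steady state on the fluid scale [10].

**Tails.** Gamarnik and Momčilović [5] conjectured the tail exponent of the limit for general service laws. It was proved for Poisson arrivals in [4], and its Pareto analogue was proved for Poisson arrivals in [6]. Both papers leave the lower bound for renewal arrivals open.

We prove convergence in both models, with no smoothness of the service law and no moment beyond the first. We also settle both tail questions.

To represent waiting times we use the device of Talreja and Whitt [15], which goes back to [11]. One turns off the arrivals at time $u$ and reads the waiting time as a first-passage time of the resulting two-parameter process. Applied to a stationary system, this device makes offered waits predictable in the order of arrival, and it sandwiches waiting times by queue lengths. The proof controls Reed's infinite-server decomposition [13] over the whole infinite past. Its main ingredients are an optimal stopping approximation, an energy estimate and a uniqueness argument based on two random walks.

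## 2. Model and results

The $n$th system has $n$ servers and is first-come first-served. Arrivals form a stationary renewal process $A=\sum_i\delta_{a_i}$ of rate $\lambda=\lambda_n$. The interarrival times, multiplied by $\lambda$, have a fixed law on $(0,\infty)$ with mean 1 and variance $\sigma^2<\infty$. We assume
$$\beta_n:=(n-\lambda)/\sqrt n\to\beta .$$
Service times $S_i$ have an arbitrary law $G$ on $(0,\infty)$ with mean 1. Put $\bar G(t)=P(S>t)$ for $t\ge0$, and $\bar G(t)=0$ for $t<0$. Patience times $P_i$ have law $F_n$. We treat two cases.

**(A)** There is no abandonment, and $\beta>0$.

**(B)** Here $\beta\in\mathbb R$ and $0<\sigma^2+\operatorname{Var}S\le\infty$. There is a bounded continuous $h\ge0$ with $\liminf_{x\to\infty}h(x)>0$ such that $f(x)=\int_0^xh$ satisfies
$$\sup_n\big|F_n(w)-n^{-1/2}f(\sqrt n\,w)\big|=o(w)\qquad(w\downarrow0).\tag{1}$$

Case (B) includes every fixed patience law with $F(0)=0$ and $0<F'(0+)<\infty$, where $f(x)=F'(0+)x$. It also includes hazard-rate scaling [14], with hazard rate $h(\sqrt n\,w)$.

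Let $w_i$ be the offered wait of customer $i$, and put $b_i=a_i+w_i$ and $\chi_i=1\{P_i>w_i\}$. With arrivals turned off at $u$, the number of customers present at $t\ge u$ who do not eventually abandon is
$$Z(u,t)=\sum_{a_i\le u}\chi_i1\{b_i+S_i>t\}.$$
The virtual and offered waiting times are
$$V_n(u)=\inf\{s\ge0:Z(u,u+s)<n\},\qquad w_i=\inf\{s\ge0:Z(a_i-,a_i+s)<n\}.$$
Since $Z$ increases in its first argument,
$$b_i\le u+V_n(u)\le b_j\qquad\text{whenever }a_i\le u<a_j.\tag{2}$$

A *stationary regime* is a time-stationary marked point process $(a_i,S_i,P_i,w_i)_{i\in\mathbb Z}$ with finite waits that obeys these dynamics and does not anticipate. The last condition means that $(S_i,P_i)$ has law $G\otimes F_n$ and is independent of
$$\mathcal F_i=\sigma\big(A;\ (S_j,P_j)_{j<i};\ (w_j)_{j\le i}\big).$$
In case (A), Loynes's construction gives such a regime. In case (B) we take its existence as given, as does [3]; see [3, 10] for sufficient conditions. Our results hold for any choice of stationary regimes. Let
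$$x_n(t)=n^{-1/2}(\text{number in system at time }t-n).$$

To describe the limit, let $N_G$ be a stationary renewal process with gap law $G$. Let $W$ be the centered Gaussian process on $\mathbb R$ with stationary increments and
$$\operatorname{Var}W(t)=\sigma^2|t|+\operatorname{Var}N_G(0,|t|].$$
This variance is $O(|t|)$ near 0 and $o(t^2)$ at infinity. So $W$ has a continuous version, and $W(t)/t\to0$ a.s. by the ergodic theorem. Define
$$T\varphi(t)=\int\varphi(t-s)\,G(ds),\qquad \xi=W-TW.$$
Let $0=R_0<R_1<\cdots$ be an independent random walk with step law $G$. The symbol $E_R$ averages over this walk only. Stopping times $\tau$ of the walk may depend on all the other randomness.

**Theorem 1.** *The finite-dimensional distributions of $(x_n,\sqrt nV_n)$ converge to those of $(X,X^+)$, where $X$ is as follows.*

*In case (A), $X=\xi-\beta+TX^+$ and*
$$X^+(t)=\sup_{\tau\text{ bounded}}E_R\big[W(t)-W(t-R_\tau)-\beta R_\tau\big]<\infty.\tag{3}$$

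*In case (B), $X$ is the unique integrable solution, jointly stationary with $\xi$, of*
$$X=\xi-\beta+TX^+-\bar G*f(X^+).\tag{4}$$
*Moreover, in case (B), $\sqrt n\,P(\text{abandon})\to Ef(X^+(0))$.*

The Gaussian upper bound of [4] is $\sup_{t\ge0}(W(t)-\beta t)$. Formula (3) shows that the exact answer replaces this supremum by optimal stopping along a renewal walk.

**Corollary 2.** *Assume (A) and $\sigma^2+\operatorname{Var}S>0$. Then $X(0)$ has no atoms, and $P(V_n(0)>0)\to P(X(0)>0)\in(0,1)$. As $x\to\infty$:*

1. *If $ES^2<\infty$, then $\log P(X(0)>x)\sim-2\beta x/(\sigma^2+\operatorname{Var}S)$.*
2. *If $\bar G(t)\sim at^{-\alpha}$ with $a>0$ and $1<\alpha<2$, then*
$$\log P(X(0)>x)\sim-\frac{(2-\alpha)\beta^{3-\alpha}}a\Big(\frac{\alpha-1}{3-\alpha}\Big)^{2-\alpha}x^{\alpha-1}.$$

## 3. Conventions

Processes are measurable and jointly stationary unless stated otherwise. In probabilities, norms and $\langle\varphi,\psi\rangle=E\varphi\psi$, they are evaluated at time 0. Constants $c,C>0$ do not depend on $n$. We write $O_2(1)$ for a term bounded in $L^2$, and $o_1$ for a term tending to 0 in $L^1$. "UI" means uniformly integrable. Under the Palm measure $P^0$, $w$ is the offered wait of a typical customer.

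Let $S\sim G$ be independent of everything else. Call $\varphi$ *tame* if $E|\varphi(0)-\varphi(-S)|<\infty$. An integrable difference of two equally distributed variables has mean zero, by truncation. Hence a tame $\varphi$ satisfies
$$E(\varphi-T\varphi)=0,\qquad E[\varphi-T\varphi;\ \varphi>0]\ge0.\tag{5}$$
The inequality follows from $1_{\{\varphi>0\}}(\varphi-T\varphi)\ge\varphi^+-T\varphi^+$, as in Garsia's proof of Hopf's maximal lemma.

Put $D(\varphi)=\|\varphi(0)-\varphi(-S)\|_2$. By stationarity, $|\langle\varphi,g-Tg\rangle|\le D(\varphi)\|g\|_2$ for $\varphi,g\in L^2$. For $a\le b$,
$$(I-T)1_{[a,b)}=\bar G(\cdot-a)-\bar G(\cdot-b).\tag{6}$$
So a stationary signed random measure $\nu$ satisfies $\bar G*\nu(\cdot+s)-\bar G*\nu=(I-T)\nu(\cdot,\cdot+s]$ for $s\ge0$. Therefore
$$|\langle\varphi,\bar G*\nu(\cdot+s)-\bar G*\nu\rangle|\le D(\varphi)\,\|\nu(0,|s|]\|_2.\tag{7}$$

Let $M_m=m^{-1}\sum_{k=0}^{m-1}T^k$ and $\gamma_m=M_m\bar G$. For $s\ge0$ we have $\gamma_m(s)=P(R_m>s)/m$. Thus $\gamma_m$ is a probability density with $\|\gamma_m(\cdot-s)-\gamma_m\|_{L^1}\le2|s|/m$. Consequently,
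$$\|\gamma_m*\pi-\gamma_m\|_{L^1}\to0\quad\text{for every probability measure }\pi.\tag{8}$$

For vector-valued processes, write $\varphi_n\rightsquigarrow\varphi$ if three conditions hold:

- the finite-dimensional distributions converge;
- the variables $\varphi_n(0)$ are UI;
- $\|\varphi_n(s_n)-\varphi_n(0)\|_1\to0$ whenever $s_n\to0$.

The last two conditions give a convergent subsequence: diagonalize over rational times and extend by $L^1$-continuity. This convergence is preserved when we append a Lipschitz function of the coordinates. By Riemann sums, it is also preserved when we append the convolution of a coordinate with a finite measure.

## 4. The stationary equation

Put $q_n=x_n^+$ and $\iota_n=x_n^-$. These are the scaled queue length and number of idle servers. Entrances to and exits from the queue each have intensity at most $\lambda$, so $q_n$ is tame. It need not be integrable. Define
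$$\alpha_n=n^{-1/2}(A-\lambda\,\mathrm{Leb}),\qquad \mu_n(t)=n^{-1/2}\sum_i\chi_i\big(1\{b_i\le t<b_i+S_i\}-\bar G(t-b_i)\big),$$
$$\rho_n=n^{-1/2}\sum_i\int_{[0,w_i]}\delta_{a_i+s}\,F_n(ds),\qquad \nu_n=n^{-1/2}\sum_i(1-\chi_i)\delta_{a_i+P_i}-\rho_n.$$
Sum (6) over the waiting intervals $[a_i,a_i+w_i\wedge P_i)$ and add the number in service. This gives the exact equation
$$x_n=\eta_n+Tq_n,\qquad\eta_n=\xi_n-\beta_n-\bar G*\rho_n,\qquad\xi_n=\bar G*(\alpha_n-\nu_n)+\mu_n.\tag{9}$$
Since $w_i$ is $\mathcal F_i$-measurable, $\mu_n$ and $\nu_n$ are sums of martingale differences in $i$.

**Lemma 3.**

1. *We have $\|\xi_n\|_2\le C$, and $\sup_n\|M_m\xi_n\|_2\to0$ as $m\to\infty$.*
2. *For $\varphi\in L^2$, $\ |\langle\varphi,\xi_n(\cdot+s)-\xi_n\rangle|\le C|s|^{1/2}D(\varphi)$.*
3. *If $w\to0$ in $P^0$-probability, then $\xi_n\rightsquigarrow\xi$ and $\xi_n^2$ is UI.*

*Proof.* The renewal variance bound and martingale orthogonality give
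$$\|\alpha_n(0,s]\|_2^2\le Cs,\qquad\|\nu_n(0,s]\|_2^2\le Cs\,E^0F_n(w).$$
Also $M_m\bar G*\nu(0)=m^{-1}E_R\,\nu(-R_m,0]$. With (7), this proves parts 1 and 2 for $\bar G*(\alpha_n-\nu_n)$.

Let $\lambda'\le\lambda$ be the intensity of served customers. By orthogonality and Campbell's formula, $\mu_n$ has covariance and spectral density
$$\frac{\lambda'}n\int_0^\infty G(u)\bar G(u+|t|)\,du,\qquad\frac{\lambda'}n\,\frac{1-|\hat G(\omega)|^2}{2\pi\omega^2},$$
where $\hat G(\omega)=Ee^{-i\omega S}$. Since $\hat G\ne1$ a.e., dominated convergence gives part 1 for $\mu_n$.

Next, $D(\varphi)^2$ is the integral of $2(1-\operatorname{Re}\hat G)$ against the spectral measure of $\varphi$, and $1-|\hat G|^2\le2(1-\operatorname{Re}\hat G)$. Cauchy–Schwarz in the spectral representation gives
$$|\langle\varphi,\mu_n(\cdot+s)-\mu_n\rangle|^2\le CD(\varphi)^2\int\frac{|e^{i\omega s}-1|^2}{2\pi\omega^2}\,d\omega=C|s|D(\varphi)^2.$$
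This proves part 2. Taking $\varphi=\xi_n(\cdot+s)-\xi_n$ in part 2 yields $\|\xi_n(s)-\xi_n(0)\|_2\le C|s|^{1/2}$.

For part 3, (1) gives $E^0F_n(w)\to0$, so $\bar G*\nu_n\to0$ in $L^2$. We have $\bar G*\alpha_n(t)=\int\alpha_n(t-s,t]\,G(ds)$. By the renewal central limit theorem and the variance bound, its finite-dimensional distributions and variance converge to those of $(I-T)$ applied to a Brownian motion of variance $\sigma^2$.

A linear combination $\sum_jc_j\mu_n(t_j)$ is a martingale sum with increments $O(n^{-1/2})$. Reveal $P_i$ before $S_i$. The conditional variance is then $n^{-1}\sum_i\chi_i\psi(b_i)$, where
$$\psi(b)=\operatorname{Var}\sum_jc_j1\{b\le t_j<b+S\}$$
is integrable. The $L^1$ distance of this conditional variance from $n^{-1}\sum_i\psi(a_i)$ is at most
$$C\,E^0\big[\|\psi(\cdot+w)-\psi\|_{L^1}+F_n(w)\|\psi\|_{L^1}\big]\to0.$$
Also $n^{-1}\sum_i\psi(a_i)\to\int\psi$ in $L^1$, by approximating $\psi$ with step functions. The terms with $|a_i|>L$ have total variance at most $\int_{|a|>L}\psi+o(1)$. The martingale central limit theorem, applied conditionally on $A$, shows that $\mu_n$ is asymptotically Gaussian and independent of $\bar G*\alpha_n$. The limit of $\xi_n$ therefore has covariance
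$$\int_0^\infty\big(\sigma^2\bar G(u)+G(u)\big)\bar G(u+|t|)\,du.\tag{10}$$
The variances converge, so $\xi_n^2$ is UI.

It remains to see that (10) is the covariance of $\xi$. If $N_G$ has points $t_i$, then
$$1-\bar G*N_G(t)=\sum_i\big(1\{t_i\le t<t_{i+1}\}-\bar G(t-t_i)\big).$$
The terms with $t_i>-L$ form a martingale sum. Letting $L\to\infty$ shows that $\bar G*N_G$ has covariance $\int_0^\infty G(u)\bar G(u+|t|)\,du$, as required. ∎

The covariance (10) is nonnegative and tends to 0, so $\xi$ is ergodic. It is nonzero exactly when $\sigma^2+\operatorname{Var}S>0$. The proof also gives $\|M_m\xi\|_2\to0$.

**The waiting-time sandwich.** Fix $\delta\in(0,1]$, to be chosen small in case (B), and let
$$y_n(t)=n^{-1/2}\#\{i:t-\delta<a_i\le t<b_i\}.$$
By (2), for $0\le s\le\delta$,
$$V_n(0)>s\ \Rightarrow\ \sqrt n\,y_n(s)\ge A(0,s],\qquad V_n(0)\le s\ \Rightarrow\ \sqrt n\,y_n(s)\le A(0,s].\tag{11}$$
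Again by (2), an arrival in $(-\varepsilon,0]$ with $w_i>2\varepsilon$ forces $V_n(0)>\varepsilon$. So $\lambda\varepsilon P^0(w>2\varepsilon)\le E[A(-\varepsilon,0];V_n(0)>\varepsilon]$, which gives
$$P^0(w>2\varepsilon)\le P(V_n>\varepsilon)+C_\varepsilon n^{-1/2}P(V_n>\varepsilon)^{1/2}.\tag{12}$$

Finally, $n^{-1/2}A(0,c/\sqrt n]\to c$ in probability. Applying (11) at $s=c/\sqrt n$, for $c$ in a fine finite grid, proves the following.

**Lemma 4.** *Suppose $q_n(0)$ is tight and $y_n(s_n)-q_n(0)\to0$ in probability whenever $s_n\to0$. Then $\sqrt nV_n(0)-q_n(0)\to0$ in probability.*

## 5. Approximation by optimal stopping

For integrable $\eta$, define $\Phi_0\eta=0$ and $\Phi_{m+1}\eta=(\eta+T\Phi_m\eta)^+$. By dynamic programming,
$$\Phi_m\eta(t)=\max_{\tau\le m}E_R\sum_{k<\tau}\eta(t-R_k).$$
This is increasing in $m$, and increasing and convex in $\eta$. Let $\Phi\eta=\lim_m\Phi_m\eta$. If $\eta=N-TN$, where $N$ has at most linear growth, the expected sum telescopes and
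$$\Phi\eta(t)=\sup_{\tau\text{ bounded}}E_R[N(t)-N(t-R_\tau)].\tag{13}$$

**Proposition 5.** *Let $x_n=\eta_n+Tq_n$ be any stationary processes with $q_n=x_n^+$ tame and $\eta_n$ UI. Suppose that, for some $\kappa>0$,*
$$\lim_{m\to\infty}\limsup_nE(M_m\eta_n+\kappa)^+=0.\tag{14}$$
*Then $q_n$ is tight, and for every $\varepsilon>0$,*
$$\lim_{m\to\infty}\limsup_nP(|x_n-\eta_n-T\Phi_m\eta_n|>\varepsilon)=0.\tag{15}$$

*Proof. Step 1.* We show that $\varepsilon_m:=\limsup_nm^{-1}E\Phi_m(\eta_n+\kappa)$ tends to 0. Fix $j$ and write $\eta_n=M_j\eta_n+g-Tg$, where $g=\sum_{k<j}(1-\frac{k+1}j)T^k\eta_n$ is UI in $n$. For $\tau\le m$ and $B>0$,
$$E_R\sum_{k<\tau}(g-Tg)(-R_k)=g(0)-E_R\,g(-R_\tau)\le|g(0)|+B+\sum_{k\le m}T^k(|g|-B)^+(0).$$
Therefore
$$\limsup_m\varepsilon_m\le\limsup_n\big[E(M_j\eta_n+\kappa)^++E(|g|-B)^+\big].$$
Let $B\to\infty$ and then $j\to\infty$.

For $0\le b\le\kappa$, put $\Delta_m^b=\Phi_{m+1}(\eta_n+b)-\Phi_m(\eta_n+b)$. We have $0\le\Delta^b_{m+1}\le T\Delta^b_m$, so the means decrease in $m$. Hence $\limsup_nE\Delta_m^b\le\varepsilon_m$.

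*Step 2.* Let $0\le a<b\le\kappa$, and let $y\ge0$ be tame with $y\le(\eta_n+a+Ty)^+$. Put $d=y-\Phi_m(\eta_n+b)$. On $\{d>0\}$ we have $y>0$, so $y-Ty\le\eta_n+a$. Everywhere,
$$(I-T)\Phi_m(\eta_n+b)\ge\eta_n+b-\Delta_m^b.$$
Thus $d-Td\le\Delta_m^b-(b-a)$ on $\{d>0\}$, and (5) gives
$$P\big(y>\Phi_m(\eta_n+b)\big)\le E\Delta_m^b/(b-a).\tag{16}$$

*Step 3.* Apply (16) with $a=\kappa/2$ and $b=\kappa$, both to $y=q_n$ and to $y=\Phi_l(\eta_n+\kappa/2)$. This gives
$$\limsup_nP(y>B)\le2\varepsilon_m/\kappa+m\varepsilon_m/B,$$
so these variables are asymptotically tight, uniformly in $l$.

Now apply (16) to $q_n$ with $a=0$ and $b\le\kappa/2$. Outside an event of limiting probability at most $\varepsilon_m/b$,
$$\Phi_m\eta_n\le q_n\le\Phi_m(\eta_n+b)\le\Phi_m\eta_n+\frac{2b}\kappa\Phi_m(\eta_n+\kappa/2).$$
The first inequality always holds, by induction. The last is convexity. Letting $n\to\infty$, then $m\to\infty$, then $b\to0$ proves (15) for positive parts.

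For negative parts, note that
$$(\eta_n+T\Phi_m\eta_n)^-=\Phi_{m+1}\eta_n-T\Phi_m\eta_n-\eta_n$$
dominates $x_n^-=q_n-Tq_n-\eta_n$. By (5), the difference has mean $E\Delta_m^0$. ∎

**Consequence.** Suppose in addition that $\eta_n\rightsquigarrow\eta$. Then $\eta_n+T\Phi_m\eta_n\rightsquigarrow\eta+T\Phi_m\eta$ for each $m$, and $\Phi\eta<\infty$ by tightness. By (15), the finite-dimensional distributions of $x_n$ converge to those of
$$X=\eta+T\Phi\eta,\qquad X^+=\Phi\eta.\tag{17}$$
This holds jointly with any process that converges along with $\eta_n$. Also $x_n(s_n)-x_n(0)\to0$ in probability whenever $s_n\to0$.

## 6. No abandonment

*Proof of Theorem 1 in case (A).* Here $\eta_n=\xi_n-\beta_n$. Lemma 3(1) gives (14) with $\kappa=\beta/2$, so $q_n$ is tight. Since $y_n\le q_n$, (11) and (12) show that $V_n\to0$ and $w\to0$ in probability. Hence $\eta_n\rightsquigarrow\xi-\beta$ by Lemma 3(3).

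Now (17), and (13) with $N(t)=W(t)-\beta t$, identify the limit as (3). By (2), $y_n(0)=q_n(0)$ unless $V_n(-\delta)>\delta$. So Lemma 4 applies. ∎

*Proof of Corollary 2.* Write $\xi(t)=c(t)\xi(0)+\xi^\perp(t)$, with $\xi^\perp$ independent of $\xi(0)$. By (10), $c\ge0$. Given $\xi^\perp$, the variable $X(0)=\xi(0)-\beta+T\Phi(\xi-\beta)(0)$ is therefore strictly increasing in $\xi(0)$. So it has no atoms.

We have $\{V_n>0\}=\{x_n\ge0\}$, so the delay probability converges. Its limit is positive because $X\ge\xi-\beta$. It is less than 1 because $EX^-\ge\beta$, by the last display in the proof of Proposition 5 and dominated convergence.

Let $U(s)=\sum_{k\ge0}P(R_k\le s)$. The standard renewal variance formula is
$$\operatorname{Var}N_G(0,t]=2\int_0^t(U(s)-s)\,ds-t.$$
The function $U(s)-s$ is nonnegative. Its Laplace transform is asymptotic to $z^{-3}E(e^{-zS}-1+zS)$ as $z\downarrow0$. Karamata's theorem gives $\operatorname{Var}W(t)\sim c_*t^{2H}$, where in the two cases
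$$H=\tfrac12,\quad c_*=\sigma^2+\operatorname{Var}S;\qquad\quad H=\frac{3-\alpha}2,\quad c_*=\frac{2a}{(\alpha-1)(2-\alpha)(3-\alpha)}.$$
Both claims say that $\log P(X>x)\sim-Jx^{2-2H}$, where $J=\min_{t>0}(1+\beta t)^2/(2c_*t^{2H})$. By time reversal, $X^+(0)$ has the law of $\sup_\tau E_R[W(R_\tau)-\beta R_\tau]$.

For the lower bound, let $\tau$ be the first $k$ with $R_k>t$. This choice is allowed by dominated convergence. The elementary renewal theorem gives $E_R(R_\tau-t)=o(t)$. Hence
$$\|E_RW(R_\tau)-W(t)\|_2\le C\,E_R\big[1+(R_\tau-t)^H\big]=o(t^H).$$
So $X^+$ stochastically dominates a Gaussian variable with mean $\sim-\beta t$ and variance $\sim c_*t^{2H}$. Take $t$ to be $x$ times the minimizer in $J$.

For the upper bound, use $\sup_t(W(t)-\beta t)$, as in [4]. For small $\varepsilon>0$,
$$P(X>x)\le\sum_{k\ge0}P\big(W(k)>(1-\varepsilon)(x+\beta k)\big)+\sum_{k\ge0}P\Big(\sup_{[0,1]}W>\varepsilon(x+\beta k)\Big).$$
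The second sum is $O(e^{-cx^2})$ by Fernique's theorem. For large $x$, every term of the first sum is at most $\exp(-(1-2\varepsilon)^2Jx^{2-2H})$. Its $k$th term is also at most $\exp(-ck^{2-2H})$, so the terms with $k>x^2$ are negligible. Let $\varepsilon\to0$. ∎

## 7. Abandonment: a priori estimates

From now on assume (B). Choose $\theta,C_0>0$ with $f(x)\ge2\theta x-C_0$. By (1), we can choose $\delta$ so that $\bar G(2\delta)>0$, $F_n(\delta)\le\frac12$, and, for all $n$ and $w$,
$$\theta(w\wedge\delta)-C_0n^{-1/2}\le F_n(w)\le C(w\wedge\delta).\tag{18}$$
Define
$$K=\lambda\delta/\sqrt n,\qquad p_n=q_n\wedge K,\qquad\bar p_n=\delta^{-1}\int_0^\delta p_n(\cdot+s)\,ds.$$

Let $z_n(t)$ be the part of $y_n(t)$ due to customers who have abandoned by time $t$. Martingale orthogonality and $F_n(\delta)\le\frac12$ give $z_n\le\frac12y_n+O_2(1)$.

At time 0 we have $q_n\ge y_n-z_n$, with equality unless $V_n(-\delta)>\delta$. We also have $y_n\le K+\alpha_n(-\delta,0]$, with equality if $V_n(-\delta)>\delta$. Both statements follow from (2). Thus
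$$y_n-z_n-|\alpha_n(-\delta,0]|1_{\{y_n>K\}}\le p_n\le y_n+|\alpha_n(-\delta,0]|1_{\{V_n(-\delta)>\delta\}}.\tag{19}$$
In particular, $y_n\le2p_n+O_2(1)$.

We will use the energy inequality
$$\tfrac12D(\varphi)^2\le\langle\varphi,\eta_n\rangle\qquad\text{for }\varphi=(p_n-L)^+,\ L\ge0.\tag{20}$$
To prove it, write $\varphi=\psi(q_n)$. The function $\psi$ is bounded, nondecreasing and 1-Lipschitz, so its primitive $\Psi$ satisfies
$$\psi(a)(a-b)\ge\Psi(a)-\Psi(b)+\tfrac12(\psi(a)-\psi(b))^2.$$
Put $a=q_n(0)$ and $b=q_n(-S)$, and take expectations. The $\Psi$ terms cancel by (5). Since $\psi(0)=0$, (9) gives $\varphi\,(q_n-Tq_n)=\varphi\eta_n$. This proves (20).

**Lemma 6.** *We have $D(p_n)+\|\bar p_n\|_2+\|\rho_n(0,1]\|_2\le C$. For each $\varepsilon>0$, both $P(V_n>\varepsilon)$ and $P^0(w>\varepsilon)$ are $O(1/n)$.*

*Proof.* By Lemma 3(1,2),
$$\langle p_n,\xi_n-\beta_n\rangle\le\langle\bar p_n,\xi_n-\beta_n\rangle+CD(p_n)\le C\big(\|\bar p_n\|_2+D(p_n)\big).$$
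By (18),
$$\bar G*\rho_n(t)\ge\frac{\bar G(2\delta)}{\sqrt n}\sum_{t-2\delta<a_i\le t}F_n\big(w_i\wedge(t-a_i)\big)\ge c\int_{t-\delta}^ty_n-\frac CnA(t-2\delta,t].$$
By (19), there is therefore one random variable $\Xi=O_2(1)$ such that
$$\bar G*\rho_n(t)\ge c\int_0^tp_n-\Xi\qquad\text{for all }t\in[0,\delta].$$
Multiply by $p_n(t)$, average over $[0,\delta]$, and take expectations. This gives $\langle p_n,\bar G*\rho_n\rangle\ge c\|\bar p_n\|_2^2-C\|\bar p_n\|_2$. Now (20) with $L=0$ yields
$$\tfrac12D(p_n)^2+c\|\bar p_n\|_2^2\le C\big(D(p_n)+\|\bar p_n\|_2\big).$$
Both quantities are finite because $p_n\le K$, so both are bounded in $n$. It follows that integrals of $y_n$ over bounded intervals are $O_2(1)$.

Let $\varepsilon\le\delta$. On $\{V_n(0)>\varepsilon\}$, (11) gives $\int_0^\varepsilon y_n\ge\lambda\varepsilon^2/(2\sqrt n)+O_2(1)$. Chebyshev's inequality and (12) give the two probability bounds.

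Customers with $a_i>-1$ contribute at most $C\int_{-1}^2y_n$ to $\rho_n(0,1]$, by (18). Earlier customers contribute only on $\{V_n(-1)>1\}$, which has probability $O(1/n)$. Their contribution is at most
$$n^{-1/2}\int A(-s,1-s]\,F_n(ds)\le\lambda/\sqrt n+O_2(1).$$
Hence $\rho_n(0,1]=O_2(1)$. ∎

Let $0<s\le1$. The interval $(0,1]$ contains at least $1/(2s)$ disjoint intervals of length $s$, and $\rho_n\ge0$. So $\|\rho_n(0,s]\|_2^2\le Cs$. By (7) and Lemma 3, for $|s|\le1$,
$$\|\eta_n\|_2\le C,\qquad|\langle\varphi,\eta_n(\cdot+s)-\eta_n\rangle|\le C|s|^{1/2}D(\varphi),\qquad\|\eta_n(s)-\eta_n(0)\|_2\le C|s|^{1/2}.\tag{21}$$
Lemma 3(3) now applies as well.

Following the hazard-rate representation in [14], put
$$r_n(t)=n^{-1/2}\sum_ih\big(\sqrt n(t-a_i)\big)1\{t-\delta<a_i\le t<b_i\}.$$

**Lemma 7.** *We have $P(p_n\ne q_n)\to0$, $\ p_n=y_n+o_1$, and $\bar G*\rho_n=\bar G*r_n+o_1$. Moreover,*
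$$p_n-Tp_n=\eta_n+\iota_n+o_1,\qquad\bar G*\rho_n\ge\theta\,\bar G*p_n-C_0+o_1.\tag{22}$$

*Proof.* By Markov's inequality, $P(q_n>K)$ and $P(y_n>K)$ tend to 0. By Campbell's formula, $(\lambda/\sqrt n)E^0(w\wedge\delta)=Ey_n\le C$. Combined with $P^0(w>\varepsilon)=O(1/n)$, this gives
$$\sqrt n\,E^0[(w\wedge\delta)\zeta(w)]\to0\quad\text{for every bounded }\zeta\ge0\text{ with }\zeta(0+)=0.\tag{23}$$
Thus $Ez_n\le(\lambda/\sqrt n)E^0[(w\wedge\delta)F_n(w)]\to0$, and (19) gives $p_n=y_n+o_1$.

Let $d=q_n-p_n$. By (5), $d-Td$ has mean zero. It can be positive only on $\{q_n>K\}$. On that event,
$$d-Td=\eta_n-(K-Tp_n)\le|\xi_n-\beta_n|.$$
So $d-Td=o_1$, which proves the first part of (22).

Each of $\rho_n$, $y_n\,dt$ and $r_n\,dt$ is a sum of measures carried by the intervals $[a_i,b_i]$. The $i$th measure has mass $n^{-1/2}m(w_i)$, where respectively
$$m(w)=F_n(w),\qquad m(w)=w\wedge\delta,\qquad m(w)=n^{-1/2}f\big(\sqrt n(w\wedge\delta)\big).$$
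We have $\|\bar G(\cdot-s)-\bar G\|_{L^1}\le2(|s|\wedge1)$. So by (23), the convolution of each sum with $\bar G$ equals
$$n^{-1/2}\sum_im(w_i)\bar G(\cdot-a_i)+o_1.$$
By (1) and (23), the first and third convolutions differ by $o_1$. Comparing the first and second by (18), and using $n^{-1}\bar G*A=1+o_1$, completes the proof of (22). ∎

## 8. Abandonment: passage to the limit

We first show that $\eta_n$ has strictly negative drift even when $\beta\le0$. The reason is that the noise forces some idleness.

**Lemma 8.** *Let $\eta_n=\xi_n-\beta_n-\bar G*\rho_n$ be any sequence with $\xi_n\rightsquigarrow\xi$ and $\beta_n\to\beta$. Suppose that $p_n,\iota_n,\rho_n$ are nonnegative, have bounded means, and satisfy (22). Then (14) holds for some $\kappa>0$.*

The lemma applies to the queue, because $E\iota_n=-E\eta_n$ by (5).

*Proof.* Let $e(s)=\theta e^{-\theta s}1_{\{s\ge0\}}$. Fourier transforms show that $e*(\delta_0-G+\theta\bar G)=\theta\bar G$, where $G$ is viewed as a measure. By (22),
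$$0\le\theta\bar G*p_n=e*(p_n-Tp_n+\theta\bar G*p_n)\le e*\xi_n-\beta+C_0+e*\iota_n+o_1.$$
Since $\iota_n\ge0$, it follows that
$$e*\iota_n\ge\psi_n+o_1,\qquad\psi_n:=(\beta-C_0-e*\xi_n)^+.$$
Here $\psi_n\rightsquigarrow\psi=(\beta-C_0-e*\xi)^+$. The Fourier transform of $e$ never vanishes, so $e*\xi$ is a nondegenerate Gaussian variable. Thus $\kappa:=E\psi>0$.

Write $\approx$ for equality up to a term whose $L^1$ norm vanishes when $n\to\infty$ and then $m\to\infty$. We have $M_m\xi_n\approx0$ and $\gamma_m*\xi_n=\bar G*M_m\xi_n\approx0$. Using (8) repeatedly, and then (22),
$$M_m\eta_n\approx-\beta-\gamma_m*\rho_n\approx\gamma_m*\eta_n\approx\gamma_m*(p_n-Tp_n-\iota_n)\approx-\gamma_m*e*\iota_n.$$
The last term is at most $-\gamma_m*\psi_n+o_1$. Finally, $\gamma_m*\psi_n\approx\kappa$ by (8) and the ergodicity of $\xi$. ∎

For singular $G$, the queue might still have tall narrow spikes that contribute to abandonment but vanish in distribution. The next lemma excludes them.

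**Lemma 9.** *The sequence $p_n$ is UI.*

*Proof.* Otherwise, along a subsequence, there are $L_n\to\infty$ such that $\varphi_n=(p_n-L_n)^+$ satisfies $E\varphi_n\to a>0$. We have $D(\varphi_n)\le D(p_n)\le C$, and
$$E|\varphi_n(0)-\varphi_n(-S)|\le D(\varphi_n)\big(2P(p_n>L_n)\big)^{1/2}\to0.$$
Fix $0<s\le\delta$ and let $\tilde\varphi_n=s^{-1}\int_0^s\varphi_n(\cdot+u)\,du$. Then $\|\tilde\varphi_n\|_2\le C/s$ by Lemma 6. For fixed $m$, the difference $M_m^*\tilde\varphi_n-\tilde\varphi_n$ is therefore bounded in $L^2$ and tends to 0 in $L^1$. Here $M_m^*$ is the adjoint of $M_m$.

Put $\eta_n^B=\eta_n\vee(-B)$. Since $-B\le\eta_n^B\le|\xi_n-\beta_n|$, its square is UI. Hence $\langle M_m^*\tilde\varphi_n-\tilde\varphi_n,\eta_n^B\rangle\to0$. By (20) and (21),
$$\begin{aligned}0\le\langle\varphi_n,\eta_n\rangle&\le\langle\tilde\varphi_n,\eta_n^B\rangle+C\sqrt s=\langle\tilde\varphi_n,M_m\eta_n^B\rangle+C\sqrt s+o(1)\\&\le-\kappa a+\frac Cs\big\|(M_m\eta_n^B+\kappa)^+\big\|_2+C\sqrt s+o(1).\end{aligned}$$

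The variable $(M_m\eta_n^B+\kappa)^+$ has mean at most $E(M_m\eta_n+\kappa)^++C/B$. It is bounded by $\kappa+M_m|\xi_n-\beta_n|$, whose square is UI in $(m,n)$. By Lemma 8, its $L^2$ norm therefore vanishes when $n\to\infty$ and then $m,B\to\infty$. So $\kappa a\le C\sqrt s$ for all small $s$, a contradiction. ∎

*Proof of Theorem 1 in case (B), given uniqueness.* By (21), every subsequence has a further subsequence along which $(\xi_n,\eta_n)\rightsquigarrow(\xi,\eta)$. By Lemma 8 and (17), $x_n$ converges jointly with these processes to a process $X=\eta+TX^+$. By Lemmas 7 and 9,
$$(\xi_n,\eta_n,y_n)\rightsquigarrow(\xi,\eta,X^+).$$
In particular $X$ is integrable, since $X^-\le|\eta|$.

By (2), the customers counted in $y_n(0)$ are the $\sqrt n\,y_n(0)$ most recent arrivals. By the law of large numbers, $\sqrt n$ times the age of the $j$th most recent arrival is $j/\sqrt n+o_P(1)$, uniformly for $j\le B\sqrt n$. So $r_n(0)$ is an approximate Riemann sum, and $r_n-f(y_n)\to0$ in probability. Both terms are at most $\|h\|_\infty y_n$, which is UI. Lemma 7 now gives
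$$\bar G*\rho_n=\bar G*f(y_n)+o_1.$$
Hence $\eta=\xi-\beta-\bar G*f(X^+)$, and $X$ solves (4).

Uniqueness gives convergence of the whole sequence, and Lemma 4 gives the waiting-time limit. Finally,
$$(\lambda/\sqrt n)\,P(\text{abandon})=E\,\bar G*\rho_n\to Ef(X^+).\qquad∎$$

## 9. Uniqueness

**Proposition 10.** *Let $X_1,X_2$ be integrable solutions of (4), with $(X_1,X_2,\xi)$ stationary. Then $X_1(t)=X_2(t)$ a.s. for every $t$.*

Any two stationary solutions can be coupled in this way, by making them conditionally independent given $\xi$. So the law of $(X,\xi)$ is also unique. By the same coupling, we may assume that $W$ is defined on the same space, with increments jointly stationary with $X_1$ and $X_2$.

*Proof. Step 1: optimal stopping.* Let
$$N_j(t)=W(t)-\beta t-\int_0^tf(X_j^+),\qquad\eta^{(j)}=N_j-TN_j=\xi-\beta-\bar G*f(X_j^+).$$
Apply Lemma 8 to the constant sequence $p=X_j^+$, $\iota=X_j^-$, $\rho=f(X_j^+)\,dt$. Let $\mathcal I$ be the invariant $\sigma$-field. By (8), $M_m\eta^{(j)}\to-\beta-E[f(X_j^+)\mid\mathcal I]$ in $L^1$. By (14), this limit is at most $-\kappa$. The ergodic theorem shows that $N_j(t)/t$ converges a.s. to the same limit as $t\to-\infty$. Therefore
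$$\ell(t)=\frac2\kappa\max_{j=1,2}\ \sup_{s\ge0}\Big[N_j(t)-N_j(t-s)+\frac{\kappa s}2\Big]$$
is stationary and locally bounded, and $\ell(t)=o(|t|)$ as $t\to-\infty$.

By Proposition 5, $Q_j:=\Phi\eta^{(j)}$ is a version of $X_j^+$. It satisfies (13) and $Q_j=(\eta^{(j)}+TQ_j)^+$ for every $t$. Let $\tau_j$ be the first $k\ge0$ with $Q_j(t-R_k)=0$. On $\{Q_j>0\}$ we have $Q_j-N_j=T(Q_j-N_j)$. Hence
$$0\le Q_j(t)=E_R\big[N_j(t)-N_j(t-R_{\tau_j\wedge m})+Q_j(t-R_{\tau_j\wedge m})\big]\le\frac\kappa2\big(\ell(t)-E_RR_{\tau_j\wedge m}\big).$$
The last step uses $Q_j(t')\le\sup_{s\ge0}[N_j(t')-N_j(t'-s)]$. Monotone and dominated convergence give
$$E_RR_{\tau_j}\le\ell(t),\qquad Q_j(t)=E_R[N_j(t)-N_j(t-R_{\tau_j})].\tag{24}$$

Let $v=N_2-N_1$. Using each stopping rule in the other problem gives
$$E_Rv(t-R_{\tau_2})-v(t)\le Q_1(t)-Q_2(t)\le E_Rv(t-R_{\tau_1})-v(t).$$
So equality holds for a suitable random choice $\tau$ between $\tau_1$ and $\tau_2$, with probabilities measurable in $t$. We have $v'=f(Q_1)-f(Q_2)$ a.e., and $f$ is nondecreasing and Lipschitz. Thus there is a measurable $\vartheta$, with $0\le\vartheta\le\bar h:=\|h\|_\infty$, such that
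$$v'(t)=\vartheta(t)\big(E_Rv(t-R_\tau)-v(t)\big)\quad\text{for a.e. }t.\tag{25}$$
It suffices to prove that $v$ is constant. Indeed, then $\eta^{(1)}=\eta^{(2)}$, so $Q_1=Q_2$ and $X_1=X_2$.

*Step 2: a particle.* Fix a typical realization of all the processes above. A particle starts at 0 and moves left at unit speed. At position $t$ it jumps, at rate $\vartheta(t)$, to $t-R_\tau$, using a fresh walk each time. A jump thus consists of finitely many steps with law $G$. Write $\mathbf P,\mathbf E$ for the particle's law and expectation.

Let $Y_u$ be the particle's first position in $(-\infty,-u]$. It is reached by time $u$, after a number of jumps dominated by a Poisson variable. These jumps have bounded mean lengths by (24), and $v$ has at most linear growth. By (25), the drift of $v$ along the path cancels the compensator of its jumps. Hence $(v(Y_u))_{u\ge0}$ is a martingale.

Let $O_u$ be the overshoot of the individual $G$-step that crosses $-u$, with $O_u=0$ if there is none. The expected number of $G$-steps starting in any unit interval is at most $U(1)=\sum_{k\ge0}P(R_k\le1)<\infty$. Therefore
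$$\mathbf P(O_u>x)\le U(1)\sum_{0\le k<u}\bar G(x+k).$$
Since $G$ has finite mean, the family $(O_u)$ is tight and $\mathbf EO_u=o(u)$. By (24), the rest of the jump has conditional mean length at most $\ell(-u-O_u)$. This has two consequences.

First, $\mathbf E|Y_u+u|=o(u)$. Since $v(t)/t$ converges as $t\to-\infty$,
$$\mathbf E|v(Y_u)-v(-u)|=o(u).\tag{26}$$

Second, let $\pi(u)=\mathbf P(Y_u=-u)$. Choose a deterministic $B_0$ with $\mathbf P(O_u>B_0)\le\frac14$ for all $u$. If $\ell\le B/4$ on $[-u-B_0,-u]$, then $Y_u\ge-u-B_0-B$ with probability at least $\frac12$. From there, the particle reaches $-u-B_0-B$ without jumping with probability at least $e^{-\bar h(B_0+B)}$. Thus, for $u\ge B_0+B$,
$$\pi(u)\ge c_BI_B(-u),\qquad I_B(t):=1\{\ell\le B/4\text{ on }[t+B,t+B+B_0]\},\tag{27}$$
where $c_B>0$. The process $I_B$ is stationary, and $EI_B\to1$ as $B\to\infty$.

*Step 3: two particles.* Take an independent copy $Y'$ in the same realization, and put
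$$\Gamma(u)=\mathbf E|v(Y_u)-v(Y_u')|.$$
The process inside the expectation is a submartingale. So $\Gamma$ is nondecreasing, and $\Gamma(u)=o(u)$ by (26).

Fix $s>0$. With probability $\pi(u)^2$, both particles are at $-u$. Given this, the first reaches $-u-s$ without jumping with probability at least $e^{-\bar hs}$. Independently, $v(Y'_{u+s})$ has conditional mean $v(-u)$. Use Jensen's inequality on the event that both are at $-u$, and the submartingale property on its complement. This gives
$$\Gamma(u+s)-\Gamma(u)\ge\pi(u)^2e^{-\bar hs}\,|v(-u)-v(-u-s)|.$$
The integral of the left side over $[0,L]$ is at most $s\Gamma(L+s)=o(L)$. By (27), almost surely,
$$\frac1L\int_0^LI_B(-u)\,|v(-u)-v(-u-s)|\,du\to0.$$
The integrand is stationary and integrable, so the ergodic theorem gives $E\big[I_B(0)\,|v(0)-v(-s)|\big]=0$. Letting $B\to\infty$ shows that $v(0)=v(-s)$ a.s. Since $v$ is continuous with stationary increments, it is constant. ∎

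This completes the proof of Theorem 1.

**Scope.** We prove convergence of finite-dimensional distributions and obtain no rates. Case (B) does not cover a fixed patience law with $F'(0+)=0$, or the system in which both interarrival and service times are deterministic.
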